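\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mydet}{\mathrm{det}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

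\title[The Flach--Morin conjecture and the functional equation]{A short proof of the compatibility of the Flach--Morin conjecture with the functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Flach and Morin that their special value conjecture for the Zeta function of a proper regular arithmetic scheme is compatible with the functional equation. The proof compares volumes for a self-dual norm on cohomology, and obtains the Bloch conductor directly from the graph construction that defines it.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a regular scheme of pure dimension $d$, proper and flat over $\bz$. In \cite{FM18} Flach and Morin conjectured a formula for the leading coefficient $\zeta^*(\X,n)$ of its Zeta function at any integer $n$. In \cite{FM21} they proved that this formula is consistent with the expected functional equation when the correction factor occurring in it is defined by
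\begin{equation}\label{C}
C(\X,n)^{-1}=\prod_{p\leq n-1;\,q}(n-1-p)!^{(-1)^{p+q}h^{p,q}},\qquad h^{p,q}=\dim_\bq H^q(\X_\bq,\Omega^p).
\end{equation}
The purpose of this article is to prove their result by simpler means, in the same generality and including the power of $2$.

No result of \cite{FM21} is used. We rely on Poincar\'e and Grothendieck duality, Hodge theory, Illusie's formula for the derived exterior powers of a two-term complex, and the Riemann--Roch theorem over finite fields. From \cite{FM18} we take the definitions and the isomorphism (\ref{DeltaXi}) below.

\subsection{Statement of the main result}

Write $R\Gamma_{dR}(\X/\bz)/F^n$ for the cohomology of the derived de Rham complex \cite{Il72} modulo the $n$-th step of its Hodge filtration. Under the hypotheses $\mathbf L(\overline\X_{et},n)$, $\mathbf L(\overline\X_{et},d-n)$, $\mathbf{AV}(\overline\X_{et},n)$, $\mathbf B(\X,n)$ and $\mathbf B(\X,d-n)$ of \cite{FM18} one has the fundamental line
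$$\Delta(\X/\bz,n)=\mydet_\bz R\Gamma_{W,c}(\X,\bz(n))\otimes\mydet_\bz R\Gamma_{dR}(\X/\bz)/F^n$$
with a trivialization $\lambda_\infty:\br\xrightarrow{\sim}\Delta(\X/\bz,n)_\br$, and likewise for $d-n$.

\begin{conj}[Flach--Morin]\label{conjmain}
$\lambda_\infty\bigl(\zeta^*(\X,n)^{-1}\,C(\X,n)\cdot\bz\bigr)=\Delta(\X/\bz,n)$.
\end{conj}

The following objects are defined without any hypothesis. Put $\X_\infty=\X(\bc)/G_\br$, let $R\Gamma_W(\X_\infty,\bz(n))$ be the complex recalled in section \ref{betti}, and set
\begin{align*}
\Xi_\infty(\X/\bz,n)={}&\mydet_\bz R\Gamma_W(\X_\infty,\bz(n))\otimes\mydet_\bz^{-1}R\Gamma_{dR}(\X/\bz)/F^n\\
&\otimes\mydet_\bz^{-1}R\Gamma_W(\X_\infty,\bz(d-n))\otimes\mydet_\bz R\Gamma_{dR}(\X/\bz)/F^{d-n}.
\end{align*}
Duality for Deligne cohomology gives a trivialization $\xi_\infty:\br\xrightarrow{\sim}\Xi_\infty(\X/\bz,n)_\br$, which we recall in section \ref{main}. Define $x_\infty(\X,n)^2>0$ by $\xi_\infty(x_\infty(\X,n)^{-2}\cdot\bz)=\Xi_\infty(\X/\bz,n)$. Let $A(\X)$ be the Bloch conductor (Definition \ref{defBloch}) and $\zeta(\X_\infty,s)$ the archimedean Euler factor (section \ref{gamma}).

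\begin{thm}[{\cite[Thm.~1.2]{FM21}}]\label{thmA}
For every $n\in\bz$,
$$x_\infty(\X,n)^2=\pm A(\X)^{n-d/2}\cdot\frac{\zeta^*(\X_\infty,n)}{\zeta^*(\X_\infty,d-n)}\cdot\frac{C(\X,n)}{C(\X,d-n)}.$$
\end{thm}

\begin{conj}[Functional equation]\label{conjfe}
The product $\zeta(\overline\X,s)=\zeta(\X,s)\zeta(\X_\infty,s)$ extends meromorphically to $\bc$, and $A(\X)^{s/2}\zeta(\overline\X,s)$ is invariant up to sign under $s\mapsto d-s$.
\end{conj}

Under the hypotheses listed above, \cite[Prop.~5.29]{FM18} provides an isomorphism
\begin{equation}\label{DeltaXi}
\Delta(\X/\bz,n)\otimes\Xi_\infty(\X/\bz,n)\cong\Delta(\X/\bz,d-n)
\end{equation}
which carries $\lambda_\infty\otimes\xi_\infty$ to $\lambda_\infty$. Together with Thm.~\ref{thmA} it yields the compatibility.

\begin{thm}[{\cite[Thm.~1.4]{FM21}}]\label{thmB}
Under these hypotheses and Conjecture \ref{conjfe}, Conjecture \ref{conjmain} holds for $(\X,n)$ if and only if it holds for $(\X,d-n)$.
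\end{thm}

\subsection{Relation to earlier work}

The proof in \cite{FM21} rests on two duality theorems. The first is Verdier duality for the complexes $i_\infty^*\bz(n)$ on the singular space $\X_\infty$. The second is a duality for derived de Rham cohomology. It requires a product and a trace map on the derived de Rham complex, and a theorem of T.~Saito \cite[Cor.~4.9]{Sa04} on the defect of coherent duality. Saito's theorem is reduced there, by gluing local periodicity isomorphisms, to results of \cite{Sa88} and \cite{KS04}. A period determinant then links the two dualities. Lichtenbaum \cite{Li} proves a parallel statement up to powers of $2$, working with the graded pieces of the Hodge filtration as we do. He also relies on Saito's theorem and a period determinant. Morin \cite{Mo} reformulates Thm.~\ref{thmA} by means of topological Hochschild homology, taking \cite{FM21} as input.

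Our argument differs in three places.
\begin{itemize}
\item[a)] We use a norm on cohomology for which Poincar\'e duality is an isometry. Then $\xi_\infty$ is an isometry too, and $x_\infty(\X,n)^2$ is a ratio of four volumes. No period is computed, and no product on derived de Rham cohomology is needed.
\item[b)] The power of $2$ comes from ordinary Poincar\'e duality on two oriented manifolds. For even $d$ no duality is needed at this step.
\item[c)] Saito's theorem is proved for all exterior powers at once, from the definition of the conductor, by one deformation and one residue.
\end{itemize}
The two duality theorems of \cite{FM21} are of independent interest, and we do not recover them.

The method in c) is that of the graph construction in the Riemann--Roch theorem of Baum, Fulton and MacPherson \cite{BFM}. Chinburg, Pappas and Taylor \cite{CPT} combined this construction with arithmetic Riemann--Roch to express the Arakelov Euler characteristic of the de Rham complex of a projective $\X$ through $A(\X)^{d/2}$. Their formula is a precursor of the case $n=d$ of Prop.~\ref{dRprop}. The complexes $\cC^r$ of section \ref{derham} belong to the Eagon--Northcott and Buchsbaum--Rim family \cite[A2.6]{Ei}, and Thm.~\ref{saito} is a global analogue of Kirby's theorem on their Euler characteristics \cite{Ki}. In b), the local model at a real point and the use of the Euler characteristic of $\X(\br)$ already appear in \cite{FM21}. Section \ref{gamma} rearranges a known computation, for which see \cite{PR} and \cite[\S4]{FM21}.

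\subsection{Outline of this article}

Section \ref{betti} introduces the norm and computes the Betti volumes. Section \ref{derham} computes the de Rham volumes, and section \ref{gamma} evaluates the $\Gamma$-factors. Thm.~\ref{thmA} and Thm.~\ref{thmB} are deduced in section \ref{main}.

All terms of Thm.~\ref{thmA} are multiplicative in disjoint unions, so in proving it we assume that $\X$ is connected. We put $e=d-1$. We write $\chi$ and $\rho$ for the Euler characteristics of $\X(\bc)$ and $\X(\br)$, and set
\begin{equation}\label{Theta}
\Theta(n)=(2\pi)^{(d/2-n)\chi}\,(2/\pi)^{(-1)^n\rho/2}.
\end{equation}

\section{Volumes of cohomology on $\X_\infty$}\label{betti}

\subsection{Volumes}

Let $K$ be a perfect complex of abelian groups with a Euclidean norm on each $H^k(K)_\br$. We denote by $\vol K$ the norm of a generator of $\mydet_\bz K$, so that
$$\vol K=\prod_k\left(\frac{\mathrm{covol}(H^k(K)/\mathrm{tor})}{|H^k(K)_{\mathrm{tor}}|}\right)^{(-1)^k}.$$
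If $K$ has finite cohomology, then $\vol K$ is the inverse of $\chi^\times(K)=\prod_k|H^k(K)|^{(-1)^k}$. Unless stated otherwise, subspaces, quotients and duals carry the induced norms. Additivity of determinants and the universal coefficient theorem give the following rules.
\begin{itemize}
\item[(V1)] If an exact triangle $K'\to K\to K''$ induces short exact sequences on real cohomology, and $K'$, $K''$ carry the subspace and quotient norms, then $\vol K=\vol K'\cdot\vol K''$.
\item[(V2)] The dual $K^*=R\Hom(K,\bz)$ satisfies $\vol(K^*[-2e])=(\vol K)^{-1}$.
\item[(V3)] Multiplying all norms by $c>0$ multiplies $\vol K$ by $c^{\sum_k(-1)^k\rank H^k(K)}$.
\end{itemize}

\subsection{A self-dual norm}\label{norm}

Let $\sigma$ be complex conjugation on $\X(\bc)$. Decompose $H=H^*(\X(\bc),\br)$ into the eigenspaces $H^\pm$ of $\sigma^*$, and let $\chi_\pm$ be their Euler characteristics. Computing the trace of $\sigma^*$ with an equivariant triangulation gives
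\begin{equation}\label{lefschetz}
\chi_++\chi_-=\chi,\qquad\chi_+-\chi_-=\rho.
\end{equation}
Since $\sigma$ multiplies the orientation by $(-1)^e$, the pairing $\int x\cup y$ puts the summand $H^{k,\pm}$ in perfect duality with $H^{2e-k,\pm(-1)^e}$ and makes it orthogonal to all other summands. For two distinct dual summands we choose dual bases. A summand can be self-dual only if $k=e$ is even. The pairing on it is then symmetric, and we choose a basis in which it is diagonal with entries $\pm1$. Let $|\cdot|$ be the norm on $H$ for which the union of these bases is orthonormal. The Gram matrix of the pairing is a signed permutation matrix, so Poincar\'e duality $H\to H^*$ is an isometry.

We recall some facts from Hodge theory; see \cite[\S5]{De68} and \cite[\S1]{De82}. The comparison isomorphism identifies $V=H^*_{dR}(\X_\br/\br)$ with $H^+\oplus iH^-\subset H\otimes\bc$. The pairing
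$$\langle x,y\rangle=(2\pi i)^{-e}\int_{\X(\bc)}x\cup y$$
is real and perfect on $V$. The Hodge spectral sequence degenerates, and the Hodge filtration of $V$ satisfies $(F^n)^\perp=F^{d-n}$. The induced pairing between $F^r/F^{r+1}$ and $F^{e-r}/F^{e-r+1}$ is that of Serre duality, up to signs.

Put
$$B_n=H^*(\X(\bc),(2\pi i)^n\br)^{G_\br}=(2\pi i)^nH^{(-1)^n}\subset V.$$
Then $V=B_n\oplus B_{n-1}$. On $B_n\times B_{d-n}$ the pairing is both real and purely imaginary, hence zero. As this holds for all $n$, we get $B_n^\perp=B_{d-n}$. Finally we give $V$ the norm
$$\|x+iy\|=(2\pi)^{-e/2}\,|x+y|,\qquad x\in H^+,\ y\in H^-.$$
In the orthonormal basis of $V$ obtained from that of $H$, the Gram matrix of $\langle\cdot,\cdot\rangle$ is again a signed permutation matrix. Hence
\begin{equation}\label{selfdual}
\langle\cdot,\cdot\rangle\ \text{ induces an isometry }\ V\xrightarrow{\sim}V^*.
\end{equation}

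\subsection{The volume of $R\Gamma_W(\X_\infty,\bz(n))$}

Let $f:\X(\bc)\to\X_\infty$ be the quotient map. For a $G_\br$-equivariant sheaf $\mathcal F$ on $\X(\bc)$ put $\pi_*\mathcal F=(f_*\mathcal F)^{G_\br}$, and let $R\widehat\pi_*$ be the Tate version of $R\pi_*$. With $\bz(n)=(2\pi i)^n\bz$, the definition in \cite[Def.~3.23]{FM18} reads
$$i_\infty^*\bz(n)=\Fib\bigl(R\pi_*\bz(n)\to\tau^{>n}R\widehat\pi_*\bz(n)\bigr),\qquad R\Gamma_W(\X_\infty,\bz(n))=R\Gamma(\X_\infty,i_\infty^*\bz(n)).$$
The latter complex has real cohomology $B_n$. Let $w(n)$ be its volume for the norm $\|\cdot\|$.

\begin{prop}\label{Bprop}
We have $w(d-n)/w(n)=\Theta(n)$ for all $n\in\bz$.
\end{prop}

The proof uses two lemmas. Let $\cZ^\pm\subset f_*\bz$ be the subsheaf on which $\sigma$ acts by $\pm1$. The complex $R\Gamma(\X_\infty,\cZ^\pm)$ has real cohomology $H^\pm$, and we let $a_\pm$ be its volume for the norm $|\cdot|$. Let $\cT$ be the constant sheaf $\bz/2$ on $\X(\br)$, extended by zero to $\X_\infty$. Then
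\begin{equation}\label{T}
\vol R\Gamma(\X_\infty,\cT[-k])=2^{-(-1)^k\rho}.
\end{equation}

\begin{lem}\label{wn}
With $\epsilon=(-1)^n$ we have $w(n)=a_\epsilon\cdot(2\pi)^{(n-e/2)\chi_\epsilon}\cdot2^{-\epsilon\lceil n/2\rceil\rho}$.
\end{lem}

\begin{proof}
The stalks of $\mathcal H^k(R\widehat\pi_*\bz(n))$ are $\widehat H^k(G_\br,\bz(n))$ on $\X(\br)$ and zero elsewhere. This sheaf is therefore $\cT$ for $k\equiv n\bmod2$ and zero otherwise. For $k>0$ it agrees with $R^k\pi_*\bz(n)$. Put $\Phi_k=\Fib(R\pi_*\bz(n)\to\tau^{>k}R\widehat\pi_*\bz(n))$. Then
$$\Phi_0=\pi_*\bz(n)=(2\pi i)^n\cZ^\epsilon,\qquad\Phi_n=i_\infty^*\bz(n),$$
and the cone of $\Phi_{k-1}\to\Phi_k$ is $\cT[-k]$ for $k\equiv n$ and zero otherwise. By (V3), $R\Gamma(\X_\infty,\Phi_0)$ has volume $a_\epsilon(2\pi)^{(n-e/2)\chi_\epsilon}$. The number of $k\equiv n$ in $(0,n]$ is $\lceil n/2\rceil$ if $n\geq0$, and the number in $(n,0]$ is $-\lceil n/2\rceil$ if $n<0$. Now apply (V1) and (\ref{T}).
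\end{proof}

\begin{lem}\label{apm}
If $e$ is even, then $a_+/a_-=2^{e\rho/2}$.
\end{lem}

\begin{proof}
Poincar\'e duality and (V2) give $\vol R\Gamma(\X(\bc),\bz)=1$. The sequence
$$0\to\cZ^+\to f_*\bz\xrightarrow{1-\sigma}\cZ^-\to0$$
is exact on stalks. The map $1-\sigma^*:H/H^+\to H^-$ doubles norms, so (V1) and (V3) give
\begin{equation}\label{first}
a_+a_-=2^{\chi_-}.
\end{equation}

Let $j:U\to\X_\infty$ be the complement of $\X(\br)$. As $e$ is even, $U$ is an oriented $2e$-manifold. We have $\cZ^-=j_!\cL$, where $\cL$ is the sign local system of the double cover of $U$. Near a real point, $\sigma$ is conjugation on $\br^e\oplus i\br^e$. So the stalk of $Rj_*\cL$ at such a point is the cohomology of $\br\mathbb P^{e-1}$ with sign coefficients, which is $\bz/2$ in degrees $1,3,\dots,e-1$ and zero in other degrees. The cone of $j_!\cL\to Rj_*\cL$ thus has cohomology sheaf $\cT$ in $e/2$ odd degrees and no other cohomology. By (V1) and (\ref{T}), the complex $R\Gamma(U,\cL)$ has real cohomology $H^-$ and volume $2^{e\rho/2}a_-$.

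Poincar\'e duality on $U$ is an isomorphism $R\Gamma(U,\cL)\cong R\Gamma_c(U,\cL)^*[-2e]$. On $H^-$ it is given by the pairing $\int_U=\frac12\int_{\X(\bc)}$, so it halves norms. By (V2) and (V3) we obtain $2^{-\chi_-}\cdot2^{e\rho/2}a_-=a_-^{-1}$. Comparison with (\ref{first}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{Bprop}]
Suppose that $d$ is even. Then $\X(\br)$ is a closed manifold of odd dimension, so $\rho=0$ and $\chi_\pm=\chi/2$. Since $n$ and $d-n$ have the same parity, Lemma \ref{wn} gives $w(d-n)/w(n)=(2\pi)^{(d-2n)\chi/2}=\Theta(n)$.

Suppose that $d$ is odd. Both sides are inverted by $n\mapsto d-n$, so we may take $n$ even. Then $\lceil n/2\rceil+\lceil(d-n)/2\rceil=e/2+1$, and the two lemmas with (\ref{lefschetz}) give
\[
\frac{w(d-n)}{w(n)}=\frac{a_-}{a_+}\cdot2^{(e/2+1)\rho}\,(2\pi)^{(d-n-e/2)\chi_--(n-e/2)\chi_+}=2^\rho\,(2\pi)^{(d/2-n)\chi-\rho/2}=\Theta(n).\qedhere
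\]
\end{proof}

\section{Derived de Rham cohomology and the Bloch conductor}\label{derham}

The morphism $\X\to\Spec(\bz)$ is a local complete intersection. It is smooth on an open set $\X^{sm}$ whose complement lies in finitely many closed fibres. Its cotangent complex is therefore $\Omega_{\X/\bz}[0]$, a sheaf of projective dimension at most one. On a separated regular Noetherian scheme every coherent sheaf is a quotient of a vector bundle \cite[II.2.2.7.1]{SGA6}. So we may fix a resolution
$$0\to N\xrightarrow{\phi}E\to\Omega_{\X/\bz}\to0$$
by vector bundles of ranks $m$ and $m+e$.

\subsection{The graph construction}

We recall the definition of the localized Chern class of $\Omega_{\X/\bz}$ from \cite[\S1]{Bl87a}; see also \cite[\S3]{CPT}. Our coordinate $t$ is the inverse of the usual one. Let $\mathrm{Gr}\to\X$ be the Grassmannian of rank $m$ subbundles of $N\oplus E$, and let $S$ be the tautological subbundle. The image of
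$$(t,\phi):N\to N\oplus E$$
is a subbundle over $(\X\times\mathbb G_m)\cup(\X^{sm}\times\mathbb A^1)$. It defines a section of $\mathrm{Gr}\times\mathbb A^1$ over this open set. Let $Y$ be the closure of this section. It is an integral scheme of dimension $d+1$, proper over $\Spec\bz[t]$. Let $Y_a\subset Y$ be the Cartier divisor $t=a$. Then $Y_1=\X$, and the cycle of $Y_0$ is
$$[Y_0]=[\widetilde\X]+\sum_\alpha m_\alpha[D_\alpha].$$
Here $\widetilde\X$ is the closure of $\X^{sm}\times\{0\}$, and the $D_\alpha$ lie over $\X\setminus\X^{sm}$. Thus $D_\alpha$ is an integral proper scheme of dimension $d$ over a prime field $\bF_{p_\alpha}$. Bloch's class $c^\X_{d,\X_{\bF_p}}(\Omega_{\X/\bz})$ is by definition the direct image in $CH_0(\X_{\bF_p})$ of $\sum_{p_\alpha=p}m_\alpha\,c_d(E-S)\cap[D_\alpha]$.

\begin{defn}\label{defBloch}
The Bloch conductor is the positive rational number
$$A(\X)=\prod_pp^{(-1)^e\deg c^\X_{d,\X_{\bF_p}}(\Omega_{\X/\bz})}=\prod_\alpha p_\alpha^{(-1)^em_\alpha\deg(c_d(E-S)\cap[D_\alpha])},$$
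where degrees are taken over the prime fields.
\end{defn}

\subsection{The defect of coherent duality}

Let $\psi:N'\to E'$ be any map of vector bundles of ranks $m$ and $m+e$ on a scheme. Put $\omega(\psi)=\underline{\Hom}(\det N',\det E')$, and consider the Koszul complex
$$\Lambda^r(\psi)=\bigl[\Gamma^rN'\to\Gamma^{r-1}N'\otimes E'\to\cdots\to\wedge^rE'\bigr]$$
in degrees $[-r,0]$. Here $\Gamma^k$ denotes divided powers, and $\Lambda^r(\psi)=0$ for $r<0$. If $\psi$ is injective, Illusie's formula \cite[I.4.3.1.3]{Il71} says that $\Lambda^r(\psi)$ represents the derived exterior power $L\wedge^r\coker\psi$. The pairing
$$\wedge^rE'\otimes\wedge^{e-r}E'\to\omega(\psi),\qquad x\otimes y\mapsto\bigl(v\mapsto(\wedge^m\psi)(v)\wedge x\wedge y\bigr)$$
vanishes if $x$ or $y$ is a boundary, because $\wedge^{m+1}N'=0$. For every $r\in\bz$ it therefore defines a map of complexes
\begin{equation}\label{map}
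\Lambda^r(\psi)\to\underline{\Hom}(\Lambda^{e-r}(\psi),\omega(\psi)).
\end{equation}
Its cone $\cC^r(\psi)$ is a bounded complex of vector bundles whose formation commutes with pullback. If $\psi$ is the inclusion of a subbundle with quotient $Q$, then on cohomology (\ref{map}) is the perfect pairing $\wedge^rQ\otimes\wedge^{e-r}Q\to\det Q$. So $\cC^r(\psi)$ is exact in that case.

The following statement is due to T.~Saito \cite[Cor.~4.9]{Sa04}, after special cases in \cite{Bl87b} and \cite{Sa88}.

\begin{thm}\label{saito}
For all $r\in\bz$ the complex $R\Gamma(\X,\cC^r(\phi))$ has finite cohomology, and
$$\chi^\times R\Gamma(\X,\cC^r(\phi))=A(\X)^{(-1)^r}.$$
\end{thm}

We first compute the leading term of the Chern character of $\cC^r$.

\begin{lem}\label{residue}
For any $\psi$ as above on a variety over a field,
$$\ch\cC^r(\psi)=(-1)^{e+r}c_d(E'-N')+(\text{terms of degree}>d).$$
\end{lem}

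\begin{proof}
This is an identity of power series in the Chern roots $x_k$ of $E'$ and $y_l$ of $N'$. The left side is a finite sum of exponentials, so we may treat the roots as complex variables. The rational function
$$R(u)=\prod_k(1-u\exp x_k)\Big/\prod_l(1-u\exp y_l)$$
has the Laurent expansions
$$\sum_r(-u)^r\ch\Lambda^r(\psi)\quad\text{at }0,\qquad\sum_r(-u)^r\ch\underline{\Hom}(\Lambda^{e-r}(\psi),\omega(\psi))\quad\text{at }\infty.$$
Subtracting the coefficients of $u^r$ gives
$$(-1)^r\ch\cC^r(\psi)=\frac1{2\pi i}\oint R(u)\,u^{-r}\,\frac{du}u,$$
where the contour encloses the points $\exp(-y_l)$ but not $0$. Multiply all roots by a small $\varepsilon>0$ and put $u=\exp(\varepsilon z)$, with $z$ on a fixed circle enclosing the $-y_l$. As $1-\exp(\varepsilon a)=-\varepsilon a+O(\varepsilon^2)$, the right side becomes
$$(-1)^e\varepsilon^{e+1}\,\frac1{2\pi i}\oint\frac{\prod_k(z+x_k)}{\prod_l(z+y_l)}\,dz+O(\varepsilon^{e+2}).$$
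The integrand equals $\sum_kc_k(E'-N')z^{e-k}$ for large $z$, so the coefficient of $\varepsilon^d$ is $(-1)^ec_d(E'-N')$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{saito}]
Let $\psi:S\to E$ be the projection on $Y$, and put $\cC=\cC^r(\psi)$. On $Y_1=\X$ we have $\psi=\phi$. Over $\X^{sm}$ the map $\psi$ is the inclusion of a subbundle. The same holds on $\widetilde\X$, since $S\subset 0\oplus E$ is a closed condition. So $\cC$ is exact on $Y_\bq$ and on $\widetilde\X$.

It follows that the $H^k(Y,\cC)$ are finitely generated $\bz[t]$-modules killed by a nonzero integer. For such a module $M$ and $a\in\bz$, the kernel and cokernel of $t-a$ are finite, and the ratio $|\coker|/|\ker|$ does not depend on $a$. Indeed, the ratio is multiplicative in short exact sequences, and for an $\bF_p[t]$-module it equals $p^{\rank M}$. Since $R\Gamma(Y_a,\cC)$ is the cone of $t-a$ on $R\Gamma(Y,\cC)$, it has finite cohomology, and
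$$\chi^\times R\Gamma(\X,\cC^r(\phi))=\chi^\times R\Gamma(Y_1,\cC)=\chi^\times R\Gamma(Y_0,\cC).$$

The rule $\mathcal F\mapsto\chi^\times R\Gamma(Y_0,\cC\otimes\mathcal F)$ defines a homomorphism on the Grothendieck group of coherent sheaves on $Y_0$. In this group $[\co_{Y_0}]$ is the sum of $[\co_{\widetilde\X}]$, of $\sum m_\alpha[\co_{D_\alpha}]$, and of classes $[\co_T]$ with $T$ integral of dimension $<d$. The scheme $\widetilde\X$ and its subschemes contribute $1$, because $\cC$ is exact there. All remaining terms come from integral proper schemes $T$ of dimension $\leq d$ over some $\bF_p$. For these the Riemann--Roch theorem \cite[Thm.~18.3, Cor.~18.3.1]{Fu} states that
$$\sum_k(-1)^k\dim_{\bF_p}H^k(T,\cC)=\deg\bigl(\ch\cC\cap\tau_T\bigr),$$
where $\tau_T\in CH_*(T)_\bq$ is $[T]$ plus terms of lower dimension. By Lemma \ref{residue} this number is $0$ if $\dim T<d$, and is $(-1)^{e+r}\deg(c_d(E-S)\cap[T])$ if $\dim T=d$. Only the $D_\alpha$ contribute, and by Definition \ref{defBloch} their total contribution is $A(\X)^{(-1)^r}$.
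\end{proof}

\subsection{The volume of $R\Gamma_{dR}(\X/\bz)/F^n$}

The complex $R\Gamma_{dR}(\X/\bz)/F^n$ has real cohomology $V/F^n$. Let $\delta(n)$ be its volume for the norm $\|\cdot\|$.

\begin{prop}\label{dRprop}
We have $\delta(n)/\delta(d-n)=A(\X)^{n-d/2}$ for all $n\in\bz$.
\end{prop}

\begin{proof}
The $r$-th graded piece of the Hodge filtration is
$$G^r=R\Gamma(\X,L\wedge^r\Omega_{\X/\bz})[-r]=R\Gamma(\X,\Lambda^r(\phi))[-r].$$
It has real cohomology $F^r/F^{r+1}$. If $g_r$ denotes its volume, (V1) gives $\delta(r+1)=g_r\,\delta(r)$ for all $r\in\bz$.

The dualizing complex of $\X/\bz$ is the determinant of the cotangent complex shifted by $e$, that is $\omega(\phi)[e]$, compatibly with the usual identification $\omega(\phi)=\Omega^e$ on $\X^{sm}$; see \cite{Ha} and \cite[App.~A]{BER}. By Grothendieck duality, applying $R\Gamma(\X,-)[-r]$ to (\ref{map}) gives an exact triangle
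$$G^r\to(G^{e-r})^*[-2e]\to R\Gamma(\X,\cC^r(\phi))[-r].$$
On real cohomology the first map is Serre duality $F^r/F^{r+1}\to(F^{e-r}/F^{e-r+1})^*$. It is induced by $\langle\cdot,\cdot\rangle$ up to signs, so it is an isometry by (\ref{selfdual}). The third term has volume $A(\X)^{-1}$ by Thm.~\ref{saito}. Hence (V1) and (V2) give
$$g_r\,g_{e-r}=A(\X)\qquad\text{for all }r\in\bz.$$
The quotient $\kappa(n)=\delta(n)/\delta(d-n)$ therefore satisfies $\kappa(n+1)=g_n\,g_{e-n}\,\kappa(n)=A(\X)\,\kappa(n)$. So $\kappa(n)=cA(\X)^n$ for some $c>0$, and $\kappa(n)\kappa(d-n)=1$ forces $c=A(\X)^{-d/2}$.
\end{proof}

\section{The archimedean Euler factor}\label{gamma}

Put $\Gamma_\br(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\bc(s)=\Gamma_\br(s)\Gamma_\br(s+1)=2(2\pi)^{-s}\Gamma(s)$. Let $h^{p,\pm}$ be the dimension of the subspace of $H^{p,p}$ on which $\sigma^*$ acts by $\pm(-1)^p$. With $\eta_{pq}=(-1)^{p+q}h^{p,q}$, the archimedean Euler factor is
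$$\zeta(\X_\infty,s)=\prod_{p<q}\Gamma_\bc(s-p)^{\eta_{pq}}\prod_p\Gamma_\br(s-p)^{h^{p,+}}\Gamma_\br(s-p+1)^{h^{p,-}}.$$

\begin{prop}\label{Gprop}
For all $n\in\bz$ we have
$$\frac{\zeta^*(\X_\infty,n)}{\zeta^*(\X_\infty,d-n)}\cdot\frac{C(\X,n)}{C(\X,d-n)}=\pm\Theta(n).$$
\end{prop}

\begin{proof}
Put $\nu_p=h^{p,+}-h^{p,-}$. Hodge symmetry and Poincar\'e duality give $\eta_{pq}=\eta_{qp}=\eta_{e-p,e-q}$ and $\nu_p=\nu_{e-p}$. Moreover $\sigma^*$ exchanges $H^{p,q}$ and $H^{q,p}$. Using (\ref{lefschetz}) we obtain
\begin{equation}\label{sums}
\sum_{p,q}\eta_{pq}=\chi,\qquad\sum_{p,q}(p+q)\eta_{pq}=e\chi,\qquad\sum_p(-1)^p\nu_p=\rho.
\end{equation}
With $v(s)=\Gamma_\br(s)/\Gamma_\br(s+1)$ we can write
$$\zeta(\X_\infty,s)^2=\prod_{p,q}\Gamma_\bc(s-\min(p,q))^{\eta_{pq}}\prod_pv(s-p)^{\nu_p}.$$
The reflection formula for $\Gamma$ gives $v(s)/v(1-s)=\cot(\pi s/2)$. Reindexing the denominator by $(p,q)\mapsto(e-p,e-q)$, we find
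\begin{equation}\label{square}
\frac{\zeta(\X_\infty,s)^2}{\zeta(\X_\infty,d-s)^2}=\prod_{p,q}\left(\frac{\Gamma_\bc(s-\min(p,q))}{\Gamma_\bc(1-s+\max(p,q))}\right)^{\eta_{pq}}\prod_p\cot\left(\frac{\pi(s-p)}2\right)^{\nu_p}.
\end{equation}

Let $\gamma(k)=|\Gamma^*(k)|$, which is $(k-1)!$ for $k\geq1$ and $1/(-k)!$ for $k\leq0$. Note that $\gamma(k)\gamma(1-k)=1$. Up to sign, the leading coefficient at $s=n$ of the $(p,q)$-th fraction in (\ref{square}) is $(2\pi)^{1+p+q-2n}\gamma(n-p)\gamma(n-q)$, and that of the $p$-th cotangent is $(2/\pi)^{(-1)^{n-p}}$. Taking square roots and using (\ref{sums}), we get
$$\frac{\zeta^*(\X_\infty,n)}{\zeta^*(\X_\infty,d-n)}=\pm\Theta(n)\prod_{p,q}\gamma(n-p)^{\eta_{pq}}.$$
By (\ref{C}) the factors with $p<n$ have product $C(\X,n)^{-1}$. Those with $p\geq n$ are $(p-n)!^{-\eta_{pq}}$, and the substitution $(p,q)\mapsto(e-p,e-q)$ shows that their product is $C(\X,d-n)$.
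\end{proof}

\section{The main result}\label{main}

We recall the trivialization $\xi_\infty$ of \cite[Prop.~5.29]{FM18} in the notation of subsection \ref{norm}. Determinants of graded spaces are alternating, and signs play no role. For a map $u:P\to P'$ of graded spaces write
$$\det[u]=\det P\otimes\mydet^{-1}P'\cong\det\ker u\otimes\mydet^{-1}\coker u.$$
The Deligne cohomology $H^*_{\mathcal D}(\X_{/\br},\br(n))$ is made up of the kernel and the shifted cokernel of the natural map $u_n:B_n\to V/F^n$, and
$$\Xi_\infty(\X/\bz,n)_\br=\det[u_n]\otimes\mydet^{-1}[u_{d-n}].$$
Its duality is constructed in the proof of \cite[Lemma 2.3]{FM18} as follows. The transpose of $u_{d-n}$ with respect to $\langle\cdot,\cdot\rangle$ is the natural map $u_n':F^n\to V/B_n\cong B_{n-1}$. The maps $u_n$ and $u_n'$ have the same kernel $B_n\cap F^n$ and the same cokernel $V/(B_n+F^n)$. By definition $\xi_\infty$ corresponds to the resulting isomorphism
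\begin{equation}\label{xi}
\det[u_n]\cong\det[u_n']\cong\det[u_{d-n}].
\end{equation}

\begin{lem}\label{isometry}
The isomorphism (\ref{xi}) is an isometry for the norms induced by $\|\cdot\|$.
\end{lem}

\begin{proof}
The second isomorphism is an isometry by (\ref{selfdual}). For the first, consider the surjections of two-term complexes
$$[B_n\to V/F^n]\longleftarrow[B_n\oplus F^n\to V]\longrightarrow[F^n\to V/B_n],$$
where the middle complex has differential $(b,b')\mapsto b-b'$ and its direct sum is orthogonal. Up to sign, both surjections induce the identity on $B_n\cap F^n$ and on $V/(B_n+F^n)$. They therefore induce the first isomorphism in (\ref{xi}). The outer complexes carry the quotient norms, and the kernels of the surjections are $[F^n\to F^n]$ and $[B_n\to B_n]$ with differential $\pm\mathrm{id}$. Hence both surjections induce isometries on determinants.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmA}]
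By Lemma \ref{isometry}, $x_\infty(\X,n)^{-2}$ is the norm of a generator of $\Xi_\infty(\X/\bz,n)$. So Prop.~\ref{Bprop} and Prop.~\ref{dRprop} give
$$x_\infty(\X,n)^2=\frac{w(d-n)}{w(n)}\cdot\frac{\delta(n)}{\delta(d-n)}=\Theta(n)\cdot A(\X)^{n-d/2}.$$
By Prop.~\ref{Gprop} this is the asserted formula.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmB}]
For $k=n$ and $k=d-n$ define $\ell(k)>0$ by $\lambda_\infty(\ell(k)\cdot\bz)=\Delta(\X/\bz,k)$. Conjecture \ref{conjmain} for $(\X,k)$ says that $\ell(k)\,|\zeta^*(\X,k)|/C(\X,k)=1$. By (\ref{DeltaXi}) we have $\ell(d-n)=\ell(n)\,x_\infty(\X,n)^{-2}$. Conjecture \ref{conjfe} and Thm.~\ref{thmA} give
$$\left|\frac{\zeta^*(\X,d-n)}{\zeta^*(\X,n)}\right|=A(\X)^{n-d/2}\left|\frac{\zeta^*(\X_\infty,n)}{\zeta^*(\X_\infty,d-n)}\right|=x_\infty(\X,n)^2\,\frac{C(\X,d-n)}{C(\X,n)}.$$
Therefore $\ell(k)\,|\zeta^*(\X,k)|/C(\X,k)$ takes the same value at $k=n$ and at $k=d-n$.
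\end{proof}

\end{document}
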